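\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{A Short Construction of a Hamiltonian Diffeomorphism\\
with Two Fixed Points on $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Jiao's theorem that the equal-area
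product $S^2\times S^2$ carries a smooth Hamiltonian diffeomorphism with exactly
two fixed points. Our map is a half-turn of both spheres, followed by two shears
with disjoint supports. Each shear merges two of the four fixed points of the
half-turn. In stereographic cotangent coordinates near the antidiagonal, the
fixed-point equations can be solved exactly, and they reduce to $(q-i)^2=0$. No
generating function, scaling limit or theorem on merging critical points is
needed.
\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a closed symplectic manifold and let
$H\in C^\infty((\R/\mathbb Z)\times M)$. We write $\varphi_H^t$ for the flow
determined by
\[
 \iota_{X_{H_t}}\omega=\dd H_t,\qquad
 \frac{\dd}{\dd t}\varphi_H^t=X_{H_t}\circ\varphi_H^t,\qquad \varphi_H^0=\id .
\]
If every fixed point of $\varphi_H^1$ is nondegenerate, then there are at least
as many fixed points as the sum of the rational Betti numbers of $M$; see
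\cite{Floer89,FO99,LT98}. Arnold also predicted a bound that allows degenerate
fixed points \cite{Arnold86}.

\begin{conjecture}\label{conj}
The number of fixed points of $\varphi_H^1$ is at least
$\operatorname{crit}(M)$, the least number of critical points of a smooth
function on $M$.
\end{conjecture}

This holds for standard tori \cite{CZ83}, for complex projective spaces
\cite{Fortune85}, and when $\omega$ and $c_1$ vanish on $\pi_2(M)$ \cite{RO99}.
It was disproved in 2026, by Jiao \cite{Jiao} on $S^2\times S^2$ and by OpenAI
\cite{OpenAI} on the quadric threefold. Blakey and Krutowski \cite{BK} extended
the second construction to families of flag varieties. Jiao and Yuan \cite{JY}
found maps with one or two fixed points on many manifolds of dimension at least
six, and Gong \cite{Gong} adapted Jiao's method to intersections of Clifford
tori.

The subject of this paper is the four-dimensional example. From now on $S^2$ is
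the unit sphere in $\R^3$, with its area form $\omega_{S^2}$, and
\[
 (M,\omega)=\bigl(S^2\times S^2,\ \pi_1^*\omega_{S^2}+\pi_2^*\omega_{S^2}\bigr).
\]
We give a new proof of the main theorem of \cite{Jiao}.

\begin{theorem}[Jiao]\label{thm:main}
There is a smooth Hamiltonian $H\in C^\infty((\R/\mathbb Z)\times M)$ whose
time-one map $\Phi=\varphi_H^1$ has exactly two fixed points.
\end{theorem}

The cup-length estimate gives $\operatorname{crit}(M)\geq3$, so $\Phi$
contradicts Conjecture~\ref{conj}. By Schwarz's quantum cup-length estimate
\cite{Schwarz98}, no Hamiltonian diffeomorphism of $M$ has fewer than two fixed
points. The paper \cite{Jiao} also contains a short explicit example for spheres
of unequal area, which we do not revisit.

To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the one in
\cite{Jiao}. It builds a map with four fixed points from a Dehn twist, passes to
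a scaling limit, and reduces the limit to two planar functions by means of
generating functions. The saddles of these functions are merged by a theorem of
Takens \cite{Takens68}. The modification is then transferred back from the
limit, and the resulting Lagrangian is shown to be the graph of a Hamiltonian
diffeomorphism. We avoid all of these steps by writing down the Hamiltonian
directly. The construction has four steps.

$\bullet$ We start from the simultaneous half-turn $F$ of the two spheres. Two
of its four fixed points lie on the antidiagonal. A symmetry $T$ carries them to
the other two, and moves the antidiagonal off itself once a single point has
been removed.

$\bullet$ Near the punctured antidiagonal, stereographic projection gives
Darboux coordinates $(q,p)\in\C^2$ in which $F(q,p)=(1/q,-\bar q^{\,2}p)$.

$\bullet$ We follow $F$ by a shear $(q,p)\mapsto(q+\nabla g(p),p)$, cut off for
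large $|q|$. The fixed points of the composition are the solutions of
\[
 (1+\bar q^{\,2})\,p=0,\qquad q-1/q=\nabla g(p).
\]
If $\nabla g(0)=2i$ and $|\nabla g|<2$ elsewhere, the only solution is $(i,0)$.

$\bullet$ We merge the other pair with the conjugate of this shear by $T$. The
two shears have disjoint supports, so they do not interact.

The plan of merging four fixed points in pairs, and the use of cotangent
coordinates near the antidiagonal, come from \cite{Jiao}. Momentum-dependent
shears occur in both \cite{Jiao} and \cite{Gong}. A Hamiltonian involution is
also the starting point of \cite{OpenAI}, where it is perturbed slightly along
a fixed submanifold of positive dimension. According to \cite{BK}, Abouzaid and
Shelukhin are developing a general strategy for merging fixed points that are
joined by ``twisted isotropic'' spheres. We have not seen that work, but our
merger along a Lagrangian sphere appears to be in the same spirit. What we add
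is the exactly solvable model in the third step, and the symmetry that lets us
use it twice. The proof does not depend on any of the results cited above.

\section{The starting map and its symmetry}

Points of $M$ are pairs $(j,k)$ of unit vectors, and $e_x,e_y,e_z$ is the
standard basis of $\R^3$. The area form is
$(\omega_{S^2})_j(\xi,\zeta)=j\cdot(\xi\times\zeta)$. For $a\in\R^3$ and
$\xi\perp j$ we have $j\cdot((a\times j)\times\xi)=a\cdot\xi$. Hence the
generator $X_a=(a\times j,a\times k)$ of simultaneous rotation about $a$
satisfies
\begin{equation}\label{eq:moment}
 \iota_{X_a}\omega=\dd\bigl(a\cdot(j+k)\bigr).
\end{equation}

Let $R_x=\diag(1,-1,-1)$ and $R_y=\diag(-1,1,-1)$ be the half-turns about $e_x$
and $e_y$, and put
\[
 F=R_x\times R_x,\qquad T=R_x\times R_y .
\]
These are commuting symplectic involutions of $M$. By \eqref{eq:moment}, $F$ is
the time-one map of $\pi(j_x+k_x)$. Its fixed points are the four points
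$(\pm e_x,\pm e_x)$, so
\begin{equation}\label{eq:fixF}
 \Fix(F)=\{m_+,\ m_-,\ Tm_+,\ Tm_-\},\qquad m_\pm=\pm(e_x,-e_x).
\end{equation}
Both $m_+$ and $m_-$ lie on the punctured antidiagonal
\[
 \Lambda=\{(n,-n):n\in S^2,\ n\neq e_z\}.
\]

\begin{lemma}\label{lem:disjoint}
The sets $\Lambda$ and $T\Lambda$ are disjoint.
\end{lemma}

\begin{proof}
The point $T(n,-n)=(R_xn,-R_yn)$ lies on the antidiagonal only if $R_xn=R_yn$,
that is, only if $n=\pm e_z$. If $(n,-n)\in\Lambda$, this leaves $n=-e_z$. But
$T(-e_z,e_z)=(e_z,-e_z)$ is the point that was removed.
\end{proof}

\section{Cotangent coordinates}

We use the standard identification of the complement of the diagonal in $M$
with a disk bundle in $T^*S^2$, in the form given in \cite{Jiao}. For $j\neq k$
put
\[
 n=\frac{j-k}{|j-k|},\qquad \eta=(j+k)\times n .
\]
Since $j+k\perp n$, we have $n\times\eta=j+k$. The map $(j,k)\mapsto(n,\eta)$ is
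a diffeomorphism of $\{j\neq k\}$ onto the part $|\eta|<2$ of
$T^*S^2=\{(n,\eta):|n|=1,\ n\cdot\eta=0\}$. Its inverse is
\[
 j=\tfrac12\,n\times\eta+\sqrt{1-|\eta|^2/4}\;n,\qquad
 k=\tfrac12\,n\times\eta-\sqrt{1-|\eta|^2/4}\;n .
\]
It commutes with simultaneous rotations and takes the antidiagonal to the zero
section. Let $\lambda=\eta\cdot\dd n$ be the tautological one-form.

Let $W=\{j\neq k,\ n\neq e_z\}$. On $W$ define the stereographic coordinate
$q=q_1+iq_2$ and its conjugate momentum $p=p_1+ip_2$ by
\[
 q=\frac{n_x+in_y}{1-n_z},\qquad
 \lambda=p_1\,\dd q_1+p_2\,\dd q_2=\operatorname{Re}(\bar p\,\dd q).
\]
These coordinates identify $W$ with an open neighborhood of $\C\times\{0\}$ in
$\C^2$. In them $\Lambda=\{p=0\}$ and $m_\pm=(\pm1,0)$.

\begin{lemma}\label{lem:chart}
On $W$ we have $\omega=\dd q_1\wedge\dd p_1+\dd q_2\wedge\dd p_2$. A point
$(q,p)\in W$ is mapped into $W$ by $F$ if and only if $q\neq0$, and in that case
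\begin{equation}\label{eq:F}
 F(q,p)=\bigl(1/q,\ -\bar q^{\,2}p\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion says that $\omega=-\dd\lambda$. We check it by the usual
comparison of moment maps, as in \cite[Lemma~2.1]{Gong}. The form $\lambda$ is
invariant under rotations, and
$\lambda(X_a)=\eta\cdot(a\times n)=a\cdot(j+k)$. Cartan's formula and
\eqref{eq:moment} therefore give $\iota_{X_a}(\omega+\dd\lambda)=0$ for every
$a\in\R^3$. Where $j\neq\pm k$, the vectors $X_a$ span a hyperplane of the
tangent space, and a two-form whose kernel contains a hyperplane is zero. So
$\omega+\dd\lambda$ vanishes on a dense subset of $W$, and hence on $W$.

The map $F$ sends $n$ to $(n_x,-n_y,-n_z)$. This differs from $e_z$ exactly when
$q\neq0$, and then its stereographic coordinate is $(n_x-in_y)/(1+n_z)=1/q$.
Since $F$ preserves $\lambda$, the momentum $P$ of the image satisfies
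$\operatorname{Re}(-\bar Pq^{-2}\,\dd q)=\operatorname{Re}(\bar p\,\dd q)$.
Thus $P=-\bar q^{\,2}p$.
\end{proof}

\section{Merging two fixed points by a shear}

For a real function $g$ of $p\in\C$ we write
$\nabla g=\partial g/\partial p_1+i\,\partial g/\partial p_2$, and likewise for
functions of $q$.

\begin{lemma}\label{lem:g}
For every $\eps>0$ there is a smooth function $g:\C\to\R$, compactly supported
in $\{|p|<\eps\}$, such that
\begin{equation}\label{eq:g}
 \nabla g(0)=2i,\qquad |\nabla g(p)|<2\quad\text{for all }p\neq0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth function $b$ on $[0,\infty)$, compactly supported in $[0,\eps)$,
with $b(r)=r-r^3$ near $0$ and $|b'(r)|<1$ for $r>0$. (To get $b'$, cut off
$1-3r^2$ close to $0$ and add a negative bump further out, so that the total
integral is zero.) Then $|b(r)|<r$ for $r>0$. Put
$g(re^{i\theta})=2b(r)\sin\theta$. Near the origin $g=2p_2(1-|p|^2)$, so $g$ is
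smooth and $\nabla g(0)=2i$. For $r>0$,
\[
 |\nabla g|^2=4\Bigl(b'(r)^2\sin^2\theta+\frac{b(r)^2}{r^2}\cos^2\theta\Bigr)<4 .
 \qedhere
\]
\end{proof}

As $\eps\to0$, the sets $\{|q|\leq4,\ |p|\leq\eps\}$ shrink to a compact disk in
$\Lambda$. By Lemma~\ref{lem:disjoint} this disk is disjoint from its image
under $T$. We can therefore fix $\eps>0$ so small that
\begin{equation}\label{eq:U}
 U=\{|q|<4,\ |p|<\eps\}\subset W\qquad\text{and}\qquad U\cap TU=\emptyset .
\end{equation}
Take $g$ from Lemma~\ref{lem:g}. Let $\chi:\C\to[0,1]$ be smooth, compactly
supported in $\{|q|<4\}$, and equal to $1$ on a neighborhood of $\{|q|\leq3\}$.
Define
\[
 G(q,p)=\chi(q)\,g(p).
\]
This function has compact support in $U$. We extend it by zero to $M$ and put
$\psi=\varphi_G^1$.

\begin{proposition}\label{prop:merge}
The map $\psi\circ F$ has exactly one fixed point in $U$, namely $(q,p)=(i,0)$.
\end{proposition}

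\begin{proof}
The flow of $G$ preserves $U$, where it is given by
\begin{equation}\label{eq:flow}
 \dot q=\chi(q)\,\nabla g(p),\qquad \dot p=-g(p)\,\nabla\chi(q).
\end{equation}
In particular $|\dot q|\leq2$.

Suppose that $m=(q,p)\in U$ is fixed by $\psi\circ F$. Then
$F(m)=\psi^{-1}(m)\in U$, so Lemma~\ref{lem:chart} gives $q\neq0$ and
$F(m)=(1/q,-\bar q^{\,2}p)$. Consider the trajectory of \eqref{eq:flow} that runs
from $F(m)$ to $m$ in time one. Its position coordinate traces a path of length
at most $2$ from $1/q$ to $q$. One of these two endpoints lies in the closed
unit disk, so the whole path lies in the closed disk of radius $3$, where
$\chi=1$ and $\nabla\chi=0$. Along the trajectory, therefore, the momentum is
constant and the position has constant velocity $\nabla g(p)$. Comparing the two
ends gives
\begin{equation}\label{eq:fix}
 (1+\bar q^{\,2})\,p=0,\qquad q-1/q=\nabla g(p).
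\end{equation}
If $p\neq0$, the first equation gives $q=\pm i$. The second then gives
$|\nabla g(p)|=2$, contrary to \eqref{eq:g}. Hence $p=0$, and the second equation
reads $q-1/q=2i$. This is $(q-i)^2=0$, so $m=(i,0)$.

Conversely, $F(i,0)=(-i,0)$, and $t\mapsto(-i+2it,\,0)$ solves \eqref{eq:flow}
for $0\leq t\leq1$. So $\psi(F(i,0))=(i,0)$.
\end{proof}

\begin{remark}
Away from the cutoff, a point with outgoing momentum $P$ has its position moved
by the M\"obius map $q\mapsto1/q+v$, where $v=\nabla g(P)$. Only a fixed point of
multiplier $1$ can fix a nonzero covector, and such a point exists only in the
parabolic cases $v=\pm2i$. Condition \eqref{eq:g} makes the map parabolic on the
zero section, where its two fixed points coincide, and nowhere else.
\end{remark}

\section{The global construction}

It remains to carry out the same modification in $TU$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
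Put
\[
 K=G+G\circ T,\qquad \Psi=\varphi_K^1,\qquad \Phi=\Psi\circ F .
\]
By \eqref{eq:U}, the map $\Psi$ preserves $U$, agrees with $\psi$ on $U$, and is
the identity outside $U\cup TU$. The symplectic involution $T$ preserves $K$ and
commutes with $F$, so it commutes with $\Phi$.

A point $m$ is fixed by $\Phi$ exactly when $F(m)=\Psi^{-1}(m)$. Outside
$U\cup TU$ this equation is $F(m)=m$. It has no solution there, by
\eqref{eq:fixF}, because $m_\pm\in U$. In $U$ the equation is
$F(m)=\psi^{-1}(m)$. By Proposition~\ref{prop:merge} its only solution in $U$ is
the point with coordinates $(i,0)$, which is $(e_y,-e_y)$. Since $\Phi$ commutes
with $T$, the only fixed point in $TU$ is $T(e_y,-e_y)=(-e_y,-e_y)$. Hence
\[
 \Fix(\Phi)=\{(e_y,-e_y),\ (-e_y,-e_y)\}.
\]

Finally, let $\alpha\in C^\infty(\R/\mathbb Z)$ have integral $1$ and support in
$(0,\tfrac12)$. The smooth periodic Hamiltonian
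\[
 H_t=\pi\,\alpha(t)\,(j_x+k_x)+\alpha\bigl(t-\tfrac12\bigr)\,K
\]
generates $F$ during $[0,\tfrac12]$ and $\Psi$ during $[\tfrac12,1]$. Thus
$\varphi_H^1=\Phi$.
\end{proof}

\begin{remark}
Since $|\nabla g|\leq2$ and $g$ is supported in $\{|p|<\eps\}$, we have
$|K|\leq2\eps$. As $\eps$ may be taken arbitrarily small, the involution $F$ is
a limit, in Hofer's metric, of Hamiltonian diffeomorphisms with exactly two
fixed points.
\end{remark}

\end{document}
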